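\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks, linkcolor=blue, citecolor=magenta]{hyperref}

\def\supp{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Minimizers of the three-point $1$-frame energy are finitely supported}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the probability measures on $\mathbb S^{d-1}$ that minimize the three-point energy with potential $|\ip xy\ip xz\ip yz|$. Bilyk, Ferizovi\'c, Glazyrin, Matzke, Park, and Vlasiuk proved that the support of such a measure has Hausdorff dimension at most $d-2$. We show that the support is always finite and lies on at most $2^{d+1}-d-2$ lines through the origin. The base of the exponent is optimal: for every $d\ge4$ we construct a minimizer whose support meets more than $\binom{d-1}{\lceil d/2\rceil}$ lines, so the bound is sharp up to a factor $O(\sqrt d)$. On $\mathbb S^2$ we describe all minimizers and find that the largest number of lines is seven.
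\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Measures that minimize an energy on the sphere often concentrate on small sets, even when the potential is continuous. A much studied example is the two-point $p$-frame potential $|\ip xy|^p$, considered by Benedetto and Fickus \cite{BF} for $p=2$ and by Ehler and Okoudjou \cite{EO} for general $p>0$. Its three-point counterpart $|\ip xy\ip xz\ip yz|^p$ was investigated by Bilyk, Ferizovi\'c, Glazyrin, Matzke, Park, and Vlasiuk \cite{BFGMPV}. For $0<p<1$ they showed that the only minimizers are orthonormal bases. At $p=1$ the set of minimizers becomes much richer, and this is the case treated here. Thus we consider the \textit{three-point $1$-frame energy}
\begin{equation}\label{eq:energy}
I(\mu)=\int_{\mathbb S^{d-1}}\int_{\mathbb S^{d-1}}\int_{\mathbb S^{d-1}}|\ip xy\ip xz\ip yz|\,d\mu(x)\,d\mu(y)\,d\mu(z),
\end{equation}
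and by a \textit{minimizer} we mean a Borel probability measure on $\mathbb S^{d-1}$ for which $I$ is smallest.

\subsection{Discreteness of minimizers}
For the two-point $p$-frame energy with $p\notin2\mathbb N$, it was conjectured in \cite{BGMPV} that all minimizers are discrete, and it was proved there that their supports have empty interior. Park \cite{P} gives a uniform bound on the size of the support for rational $p$ with denominator at least $d$.

Less is known for three-point energies. The minimizers of \eqref{eq:energy} on the circle are the convex combinations of two orthonormal bases \cite[Theorem 4.5]{BFGMPV}. In higher dimensions, the support of a minimizer has Hausdorff dimension at most $d-2$ \cite[Theorem 6.2]{BFGMPV}, and we are not aware of any later improvement. This leaves room, for instance, for minimizers supported on curves in $\mathbb S^2$. We prove that in every dimension all minimizers have finite support. Discreteness for non-integer $p>1$, conjectured in \cite{BFGMPV}, is not addressed here.

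\subsection{The size of the support}
The potential in \eqref{eq:energy} is even in each variable, so it is natural to count the lines through the origin that meet the support. Let $M(d)$ be the supremum of the number of such lines over all minimizers on $\mathbb S^{d-1}$. The examples given in \cite{BFGMPV}, which include the extremal nearly orthogonal sets of Rosenfeld \cite{Ros}, have at most $2d$ lines. The true growth turns out to be exponential. Our main result is that, for $d\ge4$,
\begin{equation}\label{eq:main}
\binom{d-1}{\lceil d/2\rceil}+3d-1\;\le\;M(d)\;\le\;2^{d+1}-d-2,
\end{equation}
with the upper bound valid for all $d$. The left-hand side is $(1+o(1))\,2^d/\sqrt{2\pi d}$, and therefore
$$\lim_{d\to\infty}M(d)^{1/d}=2.$$
We have not been able to remove the factor of order $\sqrt d$ between the two sides of \eqref{eq:main}.

\subsection{Outline of the paper}
Section \ref{sec:not} recalls the criterion for minimality from \cite{BFGMPV}, which is the only external result needed in the proofs. In Section \ref{sec:upper} we combine a Perron--Frobenius argument with induction on the dimension to obtain finiteness of the support and the upper bound in \eqref{eq:main} (Theorem \ref{thm:upper}). In Section \ref{sec:lower} we prove the lower bound, using two orthonormal bases related by a reflection and a middle layer of the discrete cube (Theorem \ref{thm:lower}). Section \ref{sec:three} contains the classification of minimizers on $\mathbb S^2$, which gives $M(3)=7$ (Theorem \ref{thm:three}).

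\section{Notation and preliminaries}\label{sec:not}

We write $e_1,\dots,e_d$ for the standard basis of $\mathbb R^d$, $I_d$ for the identity matrix, and $z^\perp$ for the orthogonal complement of a vector $z$. The number $\ip xy\ip xz\ip yz$ is the \textit{triple product} of $x,y,z$. Its sign is unchanged when any of the vectors is multiplied by a nonzero real number. A set of vectors is \textit{non-obtuse} if all its inner products are non-negative.

\subsection{Isotropic measures and minimizers}
A probability measure $\mu$ on $\mathbb S^{d-1}$ is \textit{isotropic} if
\begin{equation}\label{eq:iso}
d\int_{\mathbb S^{d-1}}yy^T\,d\mu(y)=I_d.
\end{equation}

\begin{proposition}[{\cite[Corollary 4.3]{BFGMPV}}]\label{prop:crit}
Every Borel probability measure $\mu$ on $\mathbb S^{d-1}$ satisfies $I(\mu)\ge1/d^2$. Equality holds exactly when $\mu$ is isotropic and
\begin{equation}\label{eq:triple}
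\ip xy\ip xz\ip yz\ge0\qquad\text{for all }x,y,z\in\supp(\mu).
\end{equation}
\end{proposition}

The uniform distribution over an orthonormal basis has both properties, so they characterize the minimizers.

\subsection{Symmetrization}
Averaging a measure with its image under $x\mapsto-x$ changes neither the energy nor the set of lines meeting the support. In Sections \ref{sec:upper} and \ref{sec:three} we therefore assume that $\mu$ is an even minimizer, and we put $S=\supp(\mu)=-S$. A \textit{line of $S$} is a line through the origin that meets $S$. For $z\in\mathbb R^d$ let
$$S_z=\{y\in S:\ \ip yz>0\}.$$
By \eqref{eq:triple}, the set $S_x$ is non-obtuse whenever $x\in S$.

\section{Support of a minimizer is finite}\label{sec:upper}

\begin{theorem}\label{thm:upper}
The support of any minimizer of the three-point $1$-frame energy on $\mathbb S^{d-1}$ is finite and lies on at most $2^{d+1}-d-2$ lines through the origin. More generally, an $r$-dimensional subspace of $\mathbb R^d$ contains at most $2^{r+1}-r-2$ lines meeting the support.
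\end{theorem}

The proof has three steps. We first use isotropy to find obtuse angles in $S$. An obtuse angle then allows us to cover suitable subsets of $S$ by two hyperplanes. Finally, we bound the size of non-obtuse subsets of $S$ by induction.

The first step adapts the classical proof that the Perron eigenvalue of an irreducible non-negative symmetric matrix is simple, in which an eigenvector is compared with its absolute value (see \cite{BP} for Perron--Frobenius theory).

\begin{lemma}\label{lem:PF}
Let $z,u\in\mathbb R^d$, with $u$ orthogonal to every point of $S\cap z^\perp$. Suppose that there are $x,x'\in S_z$ with
$$\ip x{x'}>0\qquad\text{and}\qquad\ip ux>0>\ip u{x'}.$$
Then $S_z$ contains two points with negative inner product.
\end{lemma}

\begin{proof}
Let $\nu$ be the restriction of $2d\,\mu$ to $S_z$, and let $f(y)=\ip uy$. Since $\mu$ is even, \eqref{eq:iso} gives
$$\int\ip vy^2\,d\nu(y)\le\|v\|^2\qquad\text{for all }v\in\mathbb R^d.$$
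Since $f$ vanishes on $S\cap z^\perp$, it also gives $u=\int f(y)\,y\,d\nu(y)$. Put $v=\int|f(y)|\,y\,d\nu(y)$. By the Cauchy--Schwarz inequality,
$$\|v\|^2=\int|\ip uy|\,\ip vy\,d\nu(y)\le\|u\|\,\|v\|.$$
Hence $\|v\|\le\|u\|$, that is,
$$\iint\big(|f(y)f(y')|-f(y)f(y')\big)\ip y{y'}\,d\nu(y)\,d\nu(y')=\|v\|^2-\|u\|^2\le0.$$
The integrand is continuous and is positive at $(x,x')$. Every neighborhood of this point has positive $\nu\times\nu$ measure, because $S_z$ is relatively open in $\supp(\mu)$. So the integrand is negative somewhere on $S_z\times S_z$, and at such a point $\ip y{y'}<0$.
\end{proof}

We say that a vector $w$ \textit{separates} a set $X$ if the function $\ip w{\cdot}$ takes both positive and negative values on $X$.

\begin{lemma}\label{lem:split}
Let $X\subset S$ be a finite non-obtuse set containing two distinct non-orthogonal points, and suppose that no point of $S$ separates $X$. Then there are $w,w'\in S$ with $\ip w{w'}<0$ such that each of the functions $\ip w\cdot$ and $\ip{w'}\cdot$ is non-negative and not identically zero on $X$. Moreover,
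$$X\subset w^\perp\cup(w')^\perp.$$
\end{lemma}

\begin{proof}
Let $z$ be the sum of the points of $X$. Since $X$ is non-obtuse, $X\subset S_z$. Since no point of $S$ separates $X$, each point of $S\cap z^\perp$ is orthogonal to all of $X$, while each $w\in S_z$ gives a function $\ip w\cdot$ that is non-negative and not identically zero on $X$.

Choose distinct $x,x'\in X$ with $\ip x{x'}>0$. Lemma \ref{lem:PF} applies with $u=x-x'$ and yields $w,w'\in S_z$ with $\ip w{w'}<0$. If some $y\in X$ were orthogonal to neither $w$ nor $w'$, the triple product of $y,w,w'$ would be negative, contrary to \eqref{eq:triple}.
\end{proof}

The next lemma is similar in spirit to the fact that a $d$-dimensional $2$-level polytope has at most $2^d$ vertices (see, e.g., \cite{KW}).

\begin{lemma}\label{lem:count}
A non-obtuse set $X\subset S$ contained in an $r$-dimensional subspace has at most $2^r-1$ points.
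\end{lemma}

\begin{proof}
It is enough to consider finite sets $X$. We use induction on $r$, the cases $r=0,1$ being clear.

Suppose first that some $w\in S$ separates $X$. Partition $X$ into $X_+$, $X_-$, $X_0$ according to the sign of $\ip w\cdot$. For $x\in X_+$ and $x'\in X_-$, condition \eqref{eq:triple} gives $\ip x{x'}\le0$, and hence $\ip x{x'}=0$. Thus $X_+$ and $X_-$ span orthogonal subspaces, whose dimensions $a,b\ge1$ satisfy $a+b\le r$. The set $X_0$ spans a subspace of dimension at most $r-1$. The inequality $(2^a-2)(2^b-2)\ge0$ is equivalent to $2^a+2^b-2\le2^{a+b-1}$, so the induction hypothesis gives
$$|X|\le(2^a-1)+(2^b-1)+(2^{r-1}-1)\le2^r-1.$$

Now suppose that no point of $S$ separates $X$. If the points of $X$ are pairwise orthogonal, then $|X|\le r\le 2^r-1$. Otherwise, by Lemma \ref{lem:split}, $X$ is covered by two hyperplanes, neither of which contains it. Therefore $|X|\le2(2^{r-1}-1)<2^r-1$.
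\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We prove the statement about subspaces by induction on $r$. It is trivial for $r=0$. Let $V$ be a subspace of dimension $r\ge1$. We may assume that there is a point $x\in S\cap V$. Each line of $S$ in $V$ that is not orthogonal to $x$ contains a point of the non-obtuse set $S_x\cap V$, so there are at most $2^r-1$ such lines by Lemma \ref{lem:count}. The remaining lines lie in $V\cap x^\perp$, and by induction there are at most $2^r-r-1$ of them. The total is at most $2^{r+1}-r-2$.
\end{proof}

For $d=2$ the bound equals $4$ and is attained by two orthonormal bases. We record two further consequences of the lemmas for use in Section \ref{sec:three}. The first strengthens \cite[Lemma 6.1]{BFGMPV}, according to which $S\cap x^\perp$ is nonempty.

\begin{corollary}\label{cor:local}
Let $x\in S$.
\begin{enumerate}
\item[(i)] The set $S\cap x^\perp$ spans $x^\perp$.
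\item[(ii)] If $x'\in S$, $x'\ne x$, and $\ip x{x'}>0$, then there are $w,w'\in S$ with
$$\ip wx>0=\ip w{x'},\qquad\ip{w'}{x'}>0=\ip{w'}x,\qquad\ip w{w'}<0.$$
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Suppose that a nonzero $v\in x^\perp$ is orthogonal to $S\cap x^\perp$. Since $S$ spans $\mathbb R^d$, after replacing $v$ by $-v$ if necessary we find $y\in S_x$ with $\ip vy>0$. For small $\varepsilon>0$, the vector $u=v-\varepsilon x$ is orthogonal to $S\cap x^\perp$ and satisfies $\ip uy>0>\ip ux$. Lemma \ref{lem:PF} with $z=x$ now contradicts the fact that $S_x$ is non-obtuse.

(ii) By \eqref{eq:triple}, no point of $S$ separates $X=\{x,x'\}$. Apply Lemma \ref{lem:split}, and interchange $w$ and $w'$ if necessary.
\end{proof}

\section{Minimizers with exponentially large support}\label{sec:lower}

In this section we show that the base $2$ in Theorem \ref{thm:upper} cannot be lowered.

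\begin{theorem}\label{thm:lower}
For every $d\ge4$ there is a minimizer of the three-point $1$-frame energy on $\mathbb S^{d-1}$ whose support meets exactly
$$\binom{d-1}{\lceil d/2\rceil}+3d-1$$
lines through the origin.
\end{theorem}

We begin with the configuration. Let $k=\lceil d/2\rceil$ and $s=2k-d+1$. Then $s\in\{1,2\}$, and $s<k$ because $d\ge4$. The vector
$$a=e_1+\dots+e_{d-1}+\sqrt s\,e_d$$
has $\|a\|^2=2k$, so the reflection in the hyperplane $a^\perp$ is $Rz=z-\frac1k\ip za\,a$. Besides the standard basis, we use the vectors
\begin{align*}
f_l&=Re_l, && 1\le l\le d,\\
r_j&=e_j-\tfrac1{\sqrt s}\,e_d, && 1\le j\le d-1,\\
x_A&=\textstyle\sum_{j\in A}e_j, && A\subset\{1,\dots,d-1\},\ |A|=k.
\end{align*}
Let $Z$ be the set of all $r_j$ and $x_A$, and let $\mathcal C=\{e_1,\dots,e_d\}\cup\{f_1,\dots,f_d\}\cup Z$.

We have $Rr_j=r_j$ and $Rx_A=x_A-a$. Also $\ip z{f_l}=\ip{Rz}{e_l}$ for every $z$. Together with $s<k$, this gives
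\begin{equation}\label{eq:signs}
\ip{e_i}{f_l}\ \begin{cases}>0,&i=l,\\<0,&i\ne l,\end{cases}
\qquad\ip{r_j}{f_l}=\ip{r_j}{e_l},\qquad
\ip{x_A}{f_l}\ \begin{cases}=0,&l\in A,\\<0,&l\notin A.\end{cases}
\end{equation}
The $f_l$ are pairwise orthogonal and have no zero coordinates. Comparing supports, we see that the vectors of $\mathcal C$ span pairwise distinct lines. Their number is the one in the theorem.

\begin{lemma}\label{lem:signs}
All triple products in $\mathcal C$ are non-negative.
\end{lemma}

\begin{proof}
If two of the three vectors belong to the same orthonormal basis, they are equal or orthogonal, and the triple product is non-negative. Four cases remain. Observe that on $Z$ each of the first $d-1$ coordinates is non-negative and the last coordinate is non-positive.

\textit{Three vectors from $Z$.} By the observation, $Z$ is non-obtuse.

\textit{Two vectors $z,z'\in Z$ and $e_i$.} By the observation, $\ip z{e_i}\ip{z'}{e_i}\ge0$, and we also have $\ip z{z'}\ge0$.

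\textit{Two vectors $z,z'\in Z$ and $f_l$.} Since $\ip z{z'}\ge0$, we only need to consider the case where $\ip z{f_l}$ and $\ip{z'}{f_l}$ have strictly opposite signs. By \eqref{eq:signs}, this happens only if $l<d$ and $\{z,z'\}=\{r_l,x_A\}$ with $l\notin A$. In that case $\ip z{z'}=0$.

\textit{One vector $z\in Z$, together with $e_i$ and $f_l$.} For $z=r_j$ the triple product is $\ip{r_j}{e_i}\ip{r_j}{e_l}\ip{e_i}{f_l}$. It is non-negative if $i=l$. If $i\ne l$, then $\ip{r_j}{e_i}\ip{r_j}{e_l}\le0$ and $\ip{e_i}{f_l}<0$, so it is again non-negative. For $z=x_A$ the triple product vanishes unless $i\in A$ and $l\notin A$. Then $i\ne l$, and $\ip{x_A}{e_i}>0$, $\ip{x_A}{f_l}<0$, $\ip{e_i}{f_l}<0$.
\end{proof}

\begin{lemma}\label{lem:weights}
There are positive numbers $c_v$, $v\in\mathcal C$, such that $\sum_{v\in\mathcal C}c_v\,vv^T=I_d$.
\end{lemma}

\begin{proof}
Consider the symmetric matrices
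$$Q_1=\binom{d-3}{k-2}^{-1}\sum_Ax_Ax_A^T,\qquad Q_2=(k-s)\sum_{j=1}^{d-1}r_jr_j^T,\qquad Q_3=\frac{k^2}{s}\,f_df_d^T.$$
The first $d-1$ coordinates of $f_d$ equal $-\sqrt s/k$, and the last one equals $(k-s)/k$. Hence, for distinct $i,j<d$, the off-diagonal entries are as follows:
$$\begin{array}{c|ccc}
&Q_1&Q_2&Q_3\\ \hline
(i,j)&1&0&1\\
(j,d)&0&-(k-s)/\sqrt s&-(k-s)/\sqrt s
\end{array}$$
So $Q_1+Q_2-Q_3$ is a diagonal matrix, say $\sum_iD_i\,e_ie_i^T$. Since $\sum_ie_ie_i^T=\sum_lf_lf_l^T=I_d$, for every $\varepsilon$ we have
$$I_d=\sum_{i=1}^d\Big(\frac12-\varepsilon D_i\Big)e_ie_i^T+\frac12\sum_{l=1}^{d-1}f_lf_l^T+\Big(\frac12-\frac{\varepsilon k^2}{s}\Big)f_df_d^T+\varepsilon Q_1+\varepsilon Q_2.$$
For small $\varepsilon>0$, every $vv^T$ with $v\in\mathcal C$ has a positive coefficient here.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
With $c_v$ from Lemma \ref{lem:weights}, let
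$$\mu=\frac1d\sum_{v\in\mathcal C}c_v\|v\|^2\,\delta_{v/\|v\|}.$$
This measure satisfies \eqref{eq:iso}, and taking traces shows that its total mass is $1$. It satisfies \eqref{eq:triple} by Lemma \ref{lem:signs}. By Proposition \ref{prop:crit} it is a minimizer.
\end{proof}

\begin{remark}
If $\varepsilon$ is rational, then so are all the masses of $\mu$. Repeating points, we obtain unit norm tight frames that minimize the discrete three-point $1$-frame energy and contain the same exponential number of distinct lines.
\end{remark}

\begin{remark}
In quantum theory, the inequalities $\ip z{e_i}\ip z{f_l}\ip{e_i}{f_l}\ge0$ are known as Kirkwood--Dirac positivity of $z$ with respect to the two bases. Vectors with this property are studied in \cite{Xu,LAD}, and the second paper includes a three-dimensional example in which the bases are related, up to sign, by a reflection. Our problem also requires the sign conditions on triples containing two or three vectors of $Z$, as well as isotropy.
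\end{remark}

\begin{remark}
The lower bound in \eqref{eq:main} is not always attained with equality. By Proposition \ref{prop:crit}, the image of a product of two minimizers under $(x,y)\mapsto x\otimes y$ is a minimizer. Hence $M(4)\ge M(2)^2=16$, whereas Theorem \ref{thm:lower} gives $14$ lines.
\end{remark}

\section{\texorpdfstring{Minimizers on $\mathbb S^2$}{Minimizers on the two-dimensional sphere}}\label{sec:three}

We now extend the description of minimizers on the circle \cite[Theorem 4.5]{BFGMPV} to the next dimension, where a new family appears. In this section, vectors of orthonormal bases are considered up to sign, and so are the atoms of measures.

\begin{theorem}\label{thm:three}
A probability measure on $\mathbb S^2$ minimizes the three-point $1$-frame energy if and only if it is a convex combination of the uniform distributions over
\begin{enumerate}
\item[(i)] two arbitrary orthonormal bases, or
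\item[(ii)] three orthonormal bases $B,B',B''$, where $B'$ contains one vector of $B$ and $B''$ contains another vector of $B$.
\end{enumerate}
In particular, $M(3)=7$.
\end{theorem}

The main work is in finding one basis.

\begin{lemma}\label{lem:basis}
The support of every minimizer on $\mathbb S^2$ contains an orthonormal basis.
\end{lemma}

\begin{proof}
Suppose that $S$ contains no orthonormal basis. By Theorem \ref{thm:upper}, $S$ is finite, so \eqref{eq:iso} reads $\sum_vc_v\,vv^T=I_3$, where $c_v>0$ and the sum runs over one unit vector from each line of $S$.

\textit{Step 1. For every $x\in S$, the plane $x^\perp$ contains exactly two lines of $S$, and they are not orthogonal.} There are at least two by Corollary \ref{cor:local}(i), and no two are orthogonal by our assumption. Suppose there are three. By \eqref{eq:triple}, they contain points $y_1,y_2,y_3\in S$ with positive pairwise inner products. One of these, say $y_2$, is a combination of the other two with positive coefficients. Corollary \ref{cor:local}(ii) gives $w\in S$ with $\ip w{y_1}>0=\ip w{y_2}$. Then $\ip w{y_3}<0$, and the triple $w,y_1,y_3$ violates \eqref{eq:triple}.

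\textit{Step 2. The lines of $S$ form a cycle of length seven under orthogonality.} Fix $x\in S$, and let $y,y'\in S\cap x^\perp$ be distinct with $\ip y{y'}>0$. Each line of $S$ other than those of $x,y,y'$ is spanned by a unique vector $x+\xi$ with $0\ne\xi\in x^\perp$. Let $\Xi$ be the set of these $\xi$. For $\xi,\eta\in\Xi$, condition \eqref{eq:triple} gives
\begin{equation}\label{eq:xi}
\ip\xi y\ip\xi{y'}\ge0,\qquad\ip{x+\xi}{x+\eta}=1+\ip\xi\eta\ge0.
\end{equation}
It also shows that
\begin{equation}\label{eq:sep}
\ip\xi\eta=-1\quad\text{whenever $y$ or $y'$ separates }\{\xi,\eta\}.
\end{equation}
Let $m_\xi$ be the weight $c_v$ of the line spanned by $x+\xi$, divided by $1+\|\xi\|^2$. Isotropy gives
\begin{equation}\label{eq:moments}
\sum_{\xi\in\Xi}m_\xi\,\xi=0,\qquad\sum_{\xi\in\Xi}m_\xi\,\xi\xi^T+c_y\,yy^T+c_{y'}\,y'y'^T=I_3-xx^T.
\end{equation}

By Step 1, exactly one $p\in\Xi$ is orthogonal to $y'$, and exactly one $q\in\Xi$ is orthogonal to $y$. Replacing $y,y'$ by $-y,-y'$ if necessary, we assume that $\ip py>0$. Apply Corollary \ref{cor:local}(ii) to $y$ and $y'$. The resulting point $w$ is a positive multiple of $x+p$, and $w'$ is a multiple of $x+q$. The latter multiple is negative, by \eqref{eq:xi} and $\ip w{w'}<0$. Hence $\ip q{y'}<0$. Thus $p$ and $-q$ are positive multiples of the vectors of the basis of $x^\perp$ dual to $y,y'$. Since $\ip y{y'}>0$, the dual vectors have negative inner product, so
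\begin{equation}\label{eq:pq}
\ip pq>0.
\end{equation}

By \eqref{eq:xi}, for every other $\xi\in\Xi$ the numbers $\ip\xi y$ and $\ip\xi{y'}$ are both positive or both negative. Pair the first identity in \eqref{eq:moments} with $y'$ and with $y$. This shows that there is an element $p'$ of the first kind and an element $q'$ of the second kind. By \eqref{eq:sep},
\begin{equation}\label{eq:orth}
\ip{p'}q=\ip{p'}{q'}=\ip p{q'}=-1.
\end{equation}
The vector $x+q$ is orthogonal to $y$ and, by Step 1, to only one other line of $S$. So $p'$ is unique, and in the same way so is $q'$. Therefore $S$ has exactly seven lines, spanned by
$$x,\quad y,\quad x+q,\quad x+p',\quad x+q',\quad x+p,\quad y'.$$
Denote the corresponding unit vectors by $v_0,\dots,v_6$, with indices modulo $7$, and their weights by $c_0,\dots,c_6$. We have $v_j\perp v_{j+1}$ for all $j$, and by Step 1 there are no other orthogonal pairs.

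\textit{Step 3. Such a cycle cannot be isotropic.} By isotropy and \eqref{eq:triple},
$$\ip{v_2}{v_5}^2=\sum_jc_j\ip{v_2}{v_j}\ip{v_j}{v_5}\ip{v_2}{v_5}\ge(c_2+c_5)\ip{v_2}{v_5}^2.$$
Hence $m_p\|p\|^2+m_q\|q\|^2<c_5+c_2\le1$. Multiply the second identity in \eqref{eq:moments} by $p^T$ on the left and by $q$ on the right. Using \eqref{eq:orth}, we get
$$\big(1-m_p\|p\|^2-m_q\|q\|^2\big)\ip pq=-m_{p'}\ip p{p'}-m_{q'}\ip q{q'}.$$
The left-hand side is positive by \eqref{eq:pq}, so $\ip p{p'}<0$ or $\ip q{q'}<0$. Now
$$1+\ip p{p'}=\frac{|\ip{v_3}{v_5}|}{|\ip{v_0}{v_3}\ip{v_0}{v_5}|},\qquad1+\ip q{q'}=\frac{|\ip{v_2}{v_4}|}{|\ip{v_0}{v_2}\ip{v_0}{v_4}|}.$$
With $s_j=|\ip{v_{j-1}}{v_{j+1}}|$, it follows that $s_4<s_6$ or $s_3<s_1$.

This alternative is unchanged if the cycle is reversed, and $x\in S$ was arbitrary. So for every $j$ we have $s_{j+4}<s_{j+6}$ or $s_{j+3}<s_{j+1}$. In terms of $\Delta_i=s_{i+2}-s_i$, this says that $\Delta_i\ge0$ implies $\Delta_{i+3}>0$. The $\Delta_i$ sum to zero, so one of them is non-negative. Since $3$ generates $\mathbb Z/7\mathbb Z$, all of them are then positive, which is a contradiction.
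\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
The measures in (i) and (ii) are isotropic, and a triple containing two vectors of the same basis has non-negative triple product. This settles sufficiency in case (i). In case (ii), let $B=\{e_1,e_2,e_3\}$, $e_3\in B'$, and $e_2\in B''$. It remains to check triples $e_i,u,v$ with $u\in B'\setminus B$ and $v\in B''\setminus B$. Here $u_3=v_2=0$, so the triple product is $u_1^2v_1^2$ for $i=1$ and zero otherwise. A measure in (ii) has at most seven lines, and exactly seven if the bases are distinct and all coefficients are positive.

Conversely, let $\mu$ be a minimizer. By Lemma \ref{lem:basis}, we can subtract from $\mu$ a positive multiple of the uniform distribution over a basis, chosen as large as possible subject to the remainder being non-negative. By Proposition \ref{prop:crit}, the remainder is zero or a multiple of a minimizer with fewer lines. Repeating this, we write $\mu$ as a convex combination, with positive coefficients, of uniform distributions over a family $\mathcal B$ of distinct bases. If $|\mathcal B|\le2$, we are in case (i), so assume that $|\mathcal B|\ge3$.

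Some two bases in $\mathcal B$ are disjoint. Indeed, suppose that three distinct bases intersect pairwise. If they have a common vector, the plane orthogonal to it contains six lines of $S$, while Theorem \ref{thm:upper} allows only four. Otherwise the three shared vectors are distinct and pairwise orthogonal. Each of the three bases contains two of them, so the bases coincide, which is again a contradiction.

Let $B',B''\in\mathcal B$ be disjoint, and choose coordinates so that $B'=\{e_1,e_2,e_3\}$. Suppose that a vector of $B''$ has a zero coordinate, say it equals $(0,\alpha,\beta)$. Then $\alpha\beta\ne0$. The other two vectors of $B''$ form a basis of the span of $e_1$ and $(0,\beta,-\alpha)$, and neither of them is $e_1$, so they have no zero coordinates. Thus $B''$ contains at least two vectors $u,u'$ without zero coordinates.

Let $B$ be any other member of $\mathcal B$. Since $B\ne B''$, we may assume that $u\notin B$. We may also choose the signs of the $e_i$ so that $u$ has positive coordinates. Take the vectors $b\in B$ that are not orthogonal to $u$, with signs such that $\ip bu>0$. By \eqref{eq:triple} applied to $b,u,e_i$, they have non-negative coordinates. Being pairwise orthogonal, they have disjoint supports, and these supports cover $\{1,2,3\}$ because $u$ lies in their span. There is more than one such vector since $u\notin B$, and there are fewer than three since $B\ne B'$. After renumbering the coordinates, we obtain
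$$B=\{e_1,b,b'\},\qquad b=(0,\alpha,\beta),\quad b'=(0,\beta,-\alpha),\quad\alpha\beta\ne0,\qquad u\in\operatorname{span}(e_1,b).$$

In particular $u'\notin B$, and the same argument shows that $u'$ lies in the span of two vectors of $B$ with disjoint supports. If $u'\in\operatorname{span}(e_1,b')$, then $\ip u{u'}=u_1u_1'\ne0$, which is impossible. So $u'\in\operatorname{span}(e_1,b)$, and hence $b'\in B''$. Therefore $B$ contains the unique vector of $B''$ having a zero coordinate, together with the unique vector of $B'$ orthogonal to it. This determines $B$. We conclude that $\mathcal B=\{B,B',B''\}$, where $e_1\in B\cap B'$ and $b'\in B\cap B''$, which is case (ii).
\end{proof}

\end{document}
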